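\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}

\title{Bounded height fluctuations on the Bethe lattice at weak and strong KPZ coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Bounded height fluctuations on the Bethe lattice}
\institute{}

\pacs{81.15.Aa}{Theory and models of film growth}
\pacs{05.40.-a}{Fluctuation phenomena, random processes, noise, and Brownian motion}
\pacs{02.50.Ey}{Stochastic processes}

\abstract{
Simulations on finite Cayley trees led to the proposal, in [EPL \textbf{133} (2021) 28001], that EW and KPZ surfaces are both smooth on the Bethe lattice, and hence that the two classes behave alike in infinite dimension. Here I prove this smoothness, with explicit constants, for every coordination $q\geqslant3$. For the RSOS and Family models, the 1-pt height has bounded variance and exponential tails, uniformly in time. For ballistic deposition, its standard deviation is bounded on time average, and the time needed to reach any given height has uniformly bounded variance. For the KPZ equation in its Cole-Hopf discretization, the variance never exceeds $D/[2\nu(q-2\sqrt{q-1})]$, whatever the nonlinearity. The same equation nevertheless has a strong-coupling phase on this lattice, so smoothness does not imply EW dynamics. The bounds extend to all nonamenable Cayley graphs. The method also proves the conjecture of Benjamini and Maillard that first-passage times on (tree)$\times\mathbb{Z}$ have fluctuations of order one.
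}

\begin{document}

\maketitle

The large-scale fluctuations of many growing interfaces obey the Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ}
\begin{equation}
\partial_t h=\nu\nabla^2h+\frac{\lambda}{2}(\nabla h)^2+\sqrt{D}\,\eta ,
\label{eqKPZ}
\end{equation}
in which $\eta$ is a unit space-time white noise. Its linear version, $\lambda=0$, is the Edwards-Wilkinson (EW) equation \cite{EW}. On a $d$-dimensional substrate of side $L$, the roughness grows as $t^\beta$ and saturates at a value of order $L^\alpha$ \cite{barabasi}.

EW surfaces are smooth for $d>2$. In these dimensions the KPZ equation has an EW-like phase at small values of the coupling $G=\lambda^2D/\nu^3$, and a strong-coupling phase at large $G$. It remains unsettled whether the latter becomes smooth above some upper critical dimension $d_u$ (see \cite{Oliveira,Marcos26} for accounts of the debate).

This has motivated studies on infinite-dimensional substrates. Saberi \cite{Saberi} simulated growth models on Cayley trees (CTs) and reported a roughness increasing with time and size. Oliveira \cite{Oliveira} showed that the boundary of the CT bends the surface, and measured instead the standard deviation $w_0$ of the central height, as an approximation for the Bethe lattice (BL). He found plateaus in $w_0(t)$ for both classes, and concluded that they are smooth and behave alike at $d=\infty$. Marcos \textit{et al.} later integrated the growth equations on CTs \cite{Marcos25}, again meeting strong boundary effects, and on complete graphs \cite{Marcos26}, where they found EW behavior at large sizes. For nonlinear models on trees this evidence is numerical, and it cannot separate a bounded $w_0$ from a very slowly diverging one.

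Rigorous results have remained short of this picture. On $\mathbb{Z}^d$, variance bounds linear in $t$ are available for the two discrete KPZ models considered below \cite{Sudijono}. The closest results on trees concern first-passage percolation. An argument of Dekking and Host \cite{DH}, extended by Benjamini and Zeitouni \cite{BZ}, gives fluctuations of order one on graphs containing two disjoint copies of themselves. The BL lacks this property. For the passage time over a distance $n$ along the second factor of BL$\,\times\,\mathbb{Z}$, Benjamini and Maillard \cite{BM} obtained a bound of order $\ln n$, and conjectured that the true order is one.

In what follows I prove bounds of order one directly on the BL. They rest on a known spectral property of this lattice, which bounds the fluctuations of a height by those of a local slope. The slopes are then controlled through the dynamics of each model. For the KPZ equation the resulting bound is independent of $\lambda$, and it holds even in a phase whose dynamics is provably different from the EW one. Thus the smoothness proposed in \cite{Oliveira} is correct, but it does not signal an irrelevant nonlinearity.

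I consider the three discrete models of \cite{Saberi,Oliveira}, starting from $h\equiv0$. Particles are released at each site $x$ at the times of independent Poisson processes of unit rate, and $y\sim x$ denotes nearest neighbors. In the restricted solid-on-solid (RSOS) model \cite{kk}, $h_x$ increases by one provided that this preserves $|h_x-h_y|\leqslant1$ for all $y\sim x$. Time therefore counts attempts, as in the RSOSc model of \cite{Oliveira}. (Counting accepted particles per site of the BL is a deterministic change of time, which does not affect bounds uniform in $t$.) In ballistic deposition (BD), $h_x$ is replaced by $\max(h_x+1,\max_{y\sim x}h_y)$. In the Family model \cite{Family}, or random deposition with surface relaxation (RDSR), the particle lands on a site of minimal height within a fixed distance of $x$. This distance is at least one (it is two in \cite{Oliveira}), and ties are broken by a local random rule respecting the lattice symmetry.

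I also consider eq.~(\ref{eqKPZ}) in the discretization that preserves the Cole-Hopf transformation,
\begin{equation}
dh_x=\frac{2\nu^2}{\lambda}\sum_{y\sim x}\Big[e^{\frac{\lambda}{2\nu}(h_y-h_x)}-1\Big]dt+\sqrt{D}\,dB_x ,
\label{eqLat}
\end{equation}
with $\nu,D>0$, independent standard Brownian motions $B_x$, and again $h\equiv0$ initially. To second order in the slopes the drift is $\nu\sum_y(h_y-h_x)+\frac{\lambda}{4}\sum_y(h_y-h_x)^2$, which on $\mathbb{Z}^d$ reproduces eq.~(\ref{eqKPZ}). At $\lambda=0$ only the linear term is kept.

Let me recall that the BL is the infinite tree whose sites all have $q\geqslant3$ neighbors. The CT with $k$ generations is the ball of radius $k$ around a site $0$. In the discrete models, the mean number of time-ordered chains of $n$ releases that can influence $h_0(t)$ is at most $(Ct)^n/n!$, for some constant $C$. So $h_0(t)$ depends on finitely many releases, and it is the almost sure limit of the central height of the CT as $k\to\infty$. This limit, taken at fixed $t$, is the one that the plateaus of \cite{Oliveira} are meant to approximate. I denote noise averages by $\av{\cdot}$, call $1$ a neighbor of $0$, and set $w_0^2=\Var\,h_0$.

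The geometry enters through the neighbor average $(Pf)_x=q^{-1}\sum_{y\sim x}f_y$. By Kesten's theorem \cite{Kesten}, its norm $\rho$ on square-summable functions, and the associated gap $\kappa$, are
\begin{equation}
\rho=\frac{2\sqrt{q-1}}{q},\qquad \kappa=1-\rho>0 .
\end{equation}
Heights are not square-summable, but they inherit this gap from the noise. Suppose that the noise consists of independent variables on sites and edges, with one law for all sites and one for all edges. Call a field $f$ \textit{equivariant} if it is a measurable function of the noise that commutes with all lattice symmetries. (Such fields are also known as factors of i.i.d.) In all four models, $h(t)$ is equivariant, and so is any function of it applied site by site.

\medskip\noindent\textbf{Lemma.} \textit{Equivariant fields $f,f'$ with finite variances satisfy}
\begin{align}
|\mathrm{Cov}(f_0,f'_1)|&\leqslant\rho\sqrt{\Var f_0\,\Var f'_0},\label{eqCov}\\
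2\kappa\,\Var f_0&\leqslant\av{(f_1-f_0)^2}.\label{eqPoin}
\end{align}

This is the spectral bound for factors of i.i.d. found in Lyons and Nazarov \cite{LN} and in Backhausz, Szegedy and Vir\'ag \cite{BSV}. I include a proof for completeness.

\textit{Proof.} Equip the centered equivariant fields of finite variance with the scalar product $(f,f')=\av{f_0f'_0}$. Then $(f,Pf')=\av{f_0f'_1}$. Since a symmetry exchanges $0$ and $1$, $P$ is a self-adjoint contraction. Conditioning each $f_x$ on the noise within distance $\ell$ of $x$ gives an equivariant field, which tends to $f$ in norm as $\ell\to\infty$. It therefore suffices to show $\|Pf\|\leqslant\rho$ for such a local field with $\|f\|=1$.

For a local field, $\av{f_0f_x}=0$ for all but finitely many $x$. Also $P^{2n}(0,x)\leqslant\rho^{2n}$. If $n$ is a power of two, repeated use of $\|P^jf\|^2=(f,P^{2j}f)\leqslant\|P^{2j}f\|$ gives
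\begin{equation*}
\|Pf\|^{2n}\leqslant\sum_xP^{2n}(0,x)\av{f_0f_x}\leqslant C_\ell\,\rho^{2n}.
\end{equation*}
Letting $n\to\infty$ proves (\ref{eqCov}). Taking $f'=f$ gives (\ref{eqPoin}). $\square$

For the discrete models, let $F_n(t)=\Prob(h_0(t)\geqslant n)$, with $n$ an integer. Applying (\ref{eqPoin}) to the indicator of $\{h_x\geqslant n\}$ yields
\begin{equation}
\Prob(h_0<n\leqslant h_1)\geqslant\kappa F_n(1-F_n).
\label{eqLevel}
\end{equation}
A partially filled layer thus always has a finite density of steps, on which the growth rules can act.

\medskip\noindent\textbf{Theorem 1.} \textit{On the BL, the following hold for all $t>0$.}

\textit{(a) In the RSOS model, $w_0^2\leqslant1/(2\kappa)$. If $m$ is the largest integer with $F_m\geqslant1/2$, then $\Prob(|h_0-m|>j)\leqslant2\rho^{2j}$ for all integers $j\geqslant0$.}

\textit{(b) In the RDSR model, with $c=\ln(1+\kappa)$,}
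\begin{equation}
w_0^2\leqslant\frac{\pi^2}{3c^2}+\frac14 ,
\label{eqRDSR}
\end{equation}
\textit{and $\Prob(|h_0-t|\geqslant s+2)\leqslant(2/c)e^{-cs}$ for all $s\geqslant0$.}

\textit{(c) In the BD model,}
\begin{equation}
\frac1t\int_0^tw_0(s)\,ds\leqslant\frac{\pi}{\kappa}\Big[e(q+1)+\frac3t\Big].
\label{eqBD}
\end{equation}
\textit{Moreover, for every $n\geqslant1$, the first time $T_n$ at which $h_0\geqslant n$ satisfies $\Var\,T_n\leqslant\pi^2/(3\kappa^2)$.}
\medskip

\textit{Proof of (a).} The variance bound follows from (\ref{eqPoin}) and $|h_1-h_0|\leqslant1$. The events $\{h_0\geqslant n+1\}$ and $\{h_1\leqslant n-1\}$ are incompatible, so their indicators have covariance $-F_{n+1}(1-F_n)$. Squaring (\ref{eqCov}) then gives
\begin{equation*}
F_{n+1}(1-F_n)\leqslant\rho^2F_n(1-F_{n+1}).
\end{equation*}
Hence the ratio $F_n/(1-F_n)$ is multiplied by at most $\rho^2$ from each layer to the next. It is at least one at $n=m$ and below one at $n=m+1$. It follows that $F_{m+1+j}\leqslant\rho^{2j}$ and $1-F_{m-j}\leqslant\rho^{2j}$. $\square$

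In the RDSR model the slopes are unbounded, but (\ref{eqLevel}) guarantees a downhill current. Peres, Talwar and Wieder \cite{PTW} used expansion in this way for load balancing on finite graphs. Here it leads to a comparison with an explicit traveling front.

\textit{Proof of (b).} Let $H_n(t)=\av{(h_0-n)_+}$, where $z_+=\max(z,0)$, so that $F_n=H_{n-1}-H_n$. The derivative $\dot H_n$ is the sum over $x$ of the probability that $h_0\geqslant n$ and a particle released at $x$ would land at $0$. Exchange $0$ and $x$ by symmetry in each term. Then $\dot H_n$ is the probability that a particle released at $0$ lands on a column of height at least $n$. For $n\leqslant0$ this equals one, so $\av{h_0}=t$ and $H_n=t-n$. For any $n$ the event requires both $h_0\geqslant n$ and $h_1\geqslant n$. By (\ref{eqLevel}),
\begin{equation}
\dot H_n\leqslant\Psi(F_n),\qquad\Psi(F)=F-\kappa F(1-F),
\label{eqH}
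\end{equation}
and $\Psi$ is increasing on $[0,1]$.

Let $\xi$ be a standard logistic variable, with $\Prob(\xi>z)=1/(1+e^z)$, mean zero and variance $\pi^2/3$. Define
\begin{equation*}
U_n(t)=\av{(t+\xi/c-n)_+}=c^{-1}\ln\big[1+e^{c(t-n)}\big]
\end{equation*}
and $\sigma_n=\dot U_n=1/[1+e^{c(n-t)}]$. Convexity in $n$ gives $U_{n-1}-U_n\leqslant\sigma_{n-1}$. Since $e^c=1+\kappa$,
\begin{equation}
\sigma_n=\frac{\sigma_{n-1}}{1+\kappa(1-\sigma_{n-1})}\geqslant\Psi(\sigma_{n-1}).
\label{eqSig}
\end{equation}

I claim that $H_n\leqslant U_n$ at all times. This is clear for $n\leqslant0$. Let $n\geqslant1$ and assume it for $n-1$. Initially $H_n=0<U_n$. At any time when $H_n\geqslant U_n$, one has $F_n\leqslant U_{n-1}-U_n\leqslant\sigma_{n-1}$, so $\dot H_n\leqslant\dot U_n$ by (\ref{eqH}) and (\ref{eqSig}). Thus $H_n-U_n$ cannot become positive, and the claim follows by induction.

Now round $t+\xi/c$ at random to one of the two adjacent integers, preserving its conditional mean, and call the result $Y$. Then $\av{Y}=t$ and $\Var\,Y\leqslant\pi^2/(3c^2)+1/4$. Also $\av{(Y-n)_+}=U_n$, because $(z-n)_+$ is linear between consecutive integers. Every integer $z$ satisfies
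\begin{equation*}
z^2=z+2\sum_{n\geqslant1}(z-n)_++2\sum_{n\leqslant0}(n-z)_+ .
\end{equation*}
The last sum vanishes for $z=h_0\geqslant0$. Therefore $\av{h_0^2}\leqslant\av{Y^2}$, which proves (\ref{eqRDSR}).

Finally, $\Prob(h_0\geqslant n+1)\leqslant U_n\leqslant e^{-c(n-t)}/c$, while $\Prob(h_0\leqslant n-1)\leqslant\av{(n-h_0)_+}\leqslant U_n-(t-n)\leqslant e^{-c(t-n)}/c$. Choosing $n=\lceil t+s\rceil$ and $n=\lfloor t-s\rfloor$, respectively, gives the tail bound. $\square$

In BD, steps cause lateral growth, so a persistently rough surface would grow too fast. Chatterjee \cite{Chatterjee} used this mechanism to control time-averaged slopes on $\mathbb{Z}^d$. On the BL it controls the heights themselves.

\textit{Proof of (c).} Fix $n\geqslant1$. If $h_0<n\leqslant h_1$, a release at $0$ raises $h_0$ to at least $n$. Heights never decrease, so (\ref{eqLevel}) gives
\begin{equation}
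\dot F_n\geqslant\kappa F_n(1-F_n).
\label{eqLogistic}
\end{equation}
Here $F_n$ is the continuous distribution function of $T_n$, with $0<F_n<1$ for $t>0$. The function $\phi=\ln[F_n/(1-F_n)]$ has derivative at least $\kappa$, and $\phi(T_n)$ has the law of $\xi$. For an independent copy $T_n'$ one has $\kappa|T_n-T'_n|\leqslant|\phi(T_n)-\phi(T'_n)|$. Squaring and averaging gives the bound on $\Var\,T_n$.

Next, $h_0$ is the sum over $n\geqslant1$ of the indicators of $\{h_0\geqslant n\}$. The triangle inequality for standard deviations gives $w_0\leqslant\sum_{n\geqslant1}\sqrt{F_n(1-F_n)}$. By (\ref{eqLogistic}),
\begin{align}
\int_0^t\!\sqrt{F_n(1-F_n)}\,ds&\leqslant\frac1\kappa\int_0^{F_n(t)}\!\frac{dF}{\sqrt{F(1-F)}}\nonumber\\
&\leqslant\frac{\pi}{\kappa}\sqrt{F_n(t)},
\label{eqArc}
\end{align}
where I used $2\arcsin z\leqslant\pi z$ on $[0,1]$.

To bound $F_n(t)$, count paths as in \cite{Penrose}. Trace back the releases that determined $h_0(t)$. Each step stays at the same site or moves to a neighbor, and lowers the height by at most one. So $h_0(t)\geqslant n$ requires a time-ordered chain of $n$ such releases. With $A=e(q+1)t$, this gives
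\begin{equation*}
F_n(t)\leqslant\frac{[(q+1)t]^n}{n!}\leqslant(A/n)^n\leqslant e^{A-n}.
\end{equation*}
Using $F_n\leqslant1$ for $n\leqslant A$, one finds $\sum_{n\geqslant1}\sqrt{F_n(t)}\leqslant A+(1-e^{-1/2})^{-1}<A+3$. Summing (\ref{eqArc}) over $n$ proves (\ref{eqBD}). $\square$

The constants are not sharp. For $q=3$, part (a) gives $w_0<2.96$, whereas the plateau observed in \cite{Oliveira} is near one. Part (c) rules out $w_0\to\infty$, however slowly. It is weaker than (a) and (b), since it does not exclude large values of $w_0$ on a sparse set of times.

I now turn to the KPZ equation, in which the strength of the nonlinearity can be varied.

\medskip\noindent\textbf{Theorem 2.} \textit{For eq.~(\ref{eqLat}) on the BL, for every real $\lambda$ and all $t\geqslant0$,}
\begin{equation}
w_0^2\leqslant w_*^2\equiv\frac{D}{2\nu\,(q-2\sqrt{q-1})}.
\label{eqMain}
\end{equation}
\textit{More strongly, for every real $\theta$ with $|\theta|w_*<2$,}
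\begin{equation}
\big\langle e^{\theta(h_0-\av{h_0})}\big\rangle\leqslant\big(1-\theta^2w_*^2/4\big)^{-2}.
\label{eqMGF}
\end{equation}

\textit{Proof.} Let $X$ be the random walk that jumps to each neighbor at rate $\nu$. Its return probability satisfies $p_t(0,0)\leqslant e^{-\nu q\kappa t}$. For $\lambda=0$, $h_0$ is Gaussian with variance $D\int_0^tp_{2s}(0,0)\,ds\leqslant w_*^2$. Then (\ref{eqMGF}) follows from $e^{z/2}\leqslant(1-z/4)^{-2}$, valid for $0\leqslant z<4$.

For $\lambda\neq0$, set $g=\lambda\sqrt D/(2\nu)$, $\gamma=g^2/(2\nu q)$ and $Z_x=\exp[\lambda h_x/(2\nu)-g^2t/2]$. By It\^o's formula,
\begin{equation}
dZ_x=\nu\sum_{y\sim x}(Z_y-Z_x)\,dt+gZ_x\,dB_x .
\label{eqSHE}
\end{equation}
This is the parabolic Anderson model \cite{CM}. As usual, its solution with $Z(0)\equiv1$ is the one given by the Feynman-Kac formula
\begin{equation}
Z_x(t)=E_x\exp\Big[g\int_0^tdB_{X(t-s)}(s)-\frac{g^2t}{2}\Big],
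\label{eqFK}
\end{equation}
where $E_x$ averages over walks started at $x$. For a fixed walk the exponent is Gaussian. Hence $\av{Z_x}=1$, and by Jensen's inequality all positive and negative moments of $Z_x$ are bounded on bounded time intervals. This justifies the averages of It\^o's formula taken below.

The first step is a monotonicity property. Splitting the walks in (\ref{eqFK}) gives
\begin{equation}
Z_0(t+s)=\sum_yK_yZ_y(s).
\label{eqSplit}
\end{equation}
Here $K_y\geqslant0$ is the weight of the walks from $0$ to $y$ in the noise of the interval $[s,s+t]$. These weights are independent of $Z(s)$, and their sum has the law of $Z_0(t)$. This sum is also the conditional mean of $Z_0(t+s)$ given the weights. By Jensen's inequality, $\av{\varphi(Z_0(t))}$ is nonincreasing in $t$ for concave $\varphi$.

The second step turns this into a bound on slopes. For real $a\neq0,1$, take $\varphi(z)=z^a/[a(1-a)]$, which has $\varphi''=-z^{a-2}<0$. With $\delta=\ln(Z_1/Z_0)$, eq.~(\ref{eqSHE}) gives
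\begin{equation}
0\geqslant\frac{1}{\nu q}\frac{d}{dt}\av{\varphi(Z_0)}
=\frac{\av{Z_0^a(e^\delta-1)}}{1-a}-\gamma\av{Z_0^a}.
\label{eqIto}
\end{equation}
Write $Z_0^a=Qe^{-a\delta/2}$ with $Q=(Z_0Z_1)^{a/2}$. Exchanging $0$ and $1$ preserves $Q$ and reverses $\delta$, so
\begin{align*}
\av{Z_0^a(e^\delta-1)}&=\big\langle Q\big[\cosh\tfrac{(2-a)\delta}{2}-\cosh\tfrac{a\delta}{2}\big]\big\rangle\\
&=\tfrac{1-a}{2}\big\langle Q\,\delta^2S\big(\tfrac{\delta}{2}\big)S\big(\tfrac{(a-1)\delta}{2}\big)\big\rangle ,
\end{align*}
where $S(z)=\sinh(z)/z=\frac12\int_{-1}^1e^{zv}dv$. By the Cauchy-Schwarz inequality in this integral, the product of the two factors $S$ is at least $S(a\delta/4)^2$. On the other hand,
\begin{equation*}
\big(Z_1^{a/2}-Z_0^{a/2}\big)^2=\tfrac{a^2}{4}\,Q\,\delta^2S(a\delta/4)^2 .
\end{equation*}
Therefore (\ref{eqIto}) implies
\begin{equation}
\big\langle\big(Z_1^{a/2}-Z_0^{a/2}\big)^2\big\rangle\leqslant\frac{a^2\gamma}{2}\av{Z_0^a},
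\label{eqSlope}
\end{equation}
which extends to $a=0,1$ by continuity.

The last step is the standard iteration that derives exponential moments from a Poincar\'e inequality \cite{AS}. Let $M(a)=\av{Z_0^a}e^{-a\av{\ln Z_0}}$ and suppose that $b=a^2\gamma/(4\kappa)<1$. Applying (\ref{eqPoin}) to $Z^{a/2}$ and using (\ref{eqSlope}) gives $M(a)-M(a/2)^2\leqslant bM(a)$. Iterating,
\begin{equation*}
M(a)\leqslant M(2^{-J}a)^{2^J}\prod_{j=0}^{J-1}(1-4^{-j}b)^{-2^j}.
\end{equation*}
The first factor tends to one as $J\to\infty$, because $M(0)=1$ and $M'(0)=0$. Since $1-4^{-j}b\geqslant(1-b)^{4^{-j}}$, the product is at most $(1-b)^{-2}$. With $\theta=a\lambda/(2\nu)$ one has $b=\theta^2w_*^2/4$, which proves (\ref{eqMGF}). Comparing terms of order $\theta^2$ gives (\ref{eqMain}). $\square$

The constant in (\ref{eqMain}) is asymptotically the best possible for large $q$. Indeed, the walk makes on average $(q-1)/(q-2)$ visits to its starting point, so the EW variance tends to $D(q-1)/[2\nu q(q-2)]$ at long times. The ratio of this value to $w_*^2$ tends to one as $q\to\infty$.

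One might read Theorem 2 as saying that the nonlinearity is irrelevant. To test this, consider how the height responds to a perturbation of the flat initial condition:
\begin{equation}
R(t)=\Big\langle\sum_y r_y^2\Big\rangle,\qquad r_y=\frac{\partial h_0(t)}{\partial h_y(0)} .
\end{equation}
The coefficients $r_y$ are nonnegative and sum to one. For the EW equation the response spreads out, and $R(t)=p_{2t}(0,0)$ decays exponentially. In general $R\leqslant\av{\max_yr_y}$, so a nonvanishing $R$ means that a single site retains a finite share of the response.

\medskip\noindent\textbf{Theorem 3.} \textit{For eq.~(\ref{eqLat}) on the BL, with $G=\lambda^2D/\nu^3$:}

\textit{(a) if $G<32q\kappa$, then $\int_0^\infty R(t)\,dt<\infty$;}

\textit{(b) if $G\geqslant200q^2$, then $\liminf_{t\to\infty}t^{-1}\int_0^tR(s)\,ds>0$.}
\medskip

Part (a) will follow from Theorem 2. The other ingredients are standard for directed polymers: the overlap identity \cite{CH} and the fractional moment method \cite{CV}. Weak and strong disorder on general graphs are studied, in discrete time, in \cite{CSZ}.

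\textit{Proof.} Assume $\lambda\neq0$. Linearity of (\ref{eqSHE}) gives $r_y=K_y/\sum_zK_z$, with the weights of the interval $[0,t]$. Hold the weights in (\ref{eqSplit}) fixed, since their law does not depend on $s$, and apply It\^o's formula to $\ln\sum_yK_yZ_y(s)$ at $s=0$. The drift in (\ref{eqSHE}) vanishes for $Z\equiv1$, which leaves
\begin{equation}
\frac{d}{dt}\av{\ln Z_0}=-\frac{g^2}{2}R(t).
\label{eqOverlap}
\end{equation}
Since $\gamma=G/(8q)$, the hypothesis of (a) says that $b<1$ at $a=1$. Then $e^{-\av{\ln Z_0}}=M(1)\leqslant(1-b)^{-2}$ at all times, and (\ref{eqOverlap}) proves (a).

For (b), consider the weights $K_y$ of an interval of length $\tau=1/(9\nu q^2)$. Decompose them according to the sequence of sites visited. There are $q^n$ sequences with $n$ jumps, each of mean weight $e^{-\nu q\tau}(\nu\tau)^n/n!\leqslant(\nu\tau)^n$. For the walk without jumps, the square root of the weight has mean at most $e^{-g^2\tau/8}$. Subadditivity and concavity of the square root give
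\begin{equation*}
\sum_y\big\langle\sqrt{K_y}\big\rangle\leqslant e^{-g^2\tau/8}+\sum_{n\geqslant1}3^{-n}\equiv\zeta .
\end{equation*}
If $G\geqslant200q^2$, then $g^2\tau/8\geqslant25/36>\ln2$, so $\zeta<1$. Splitting the walks over $j$ independent intervals, and using subadditivity again, gives $\av{\sqrt{Z_0(j\tau)}}\leqslant\zeta^j$. Hence $\av{\ln Z_0(j\tau)}\leqslant2j\ln\zeta$ by Jensen's inequality, and (\ref{eqOverlap}) proves (b). $\square$

Equation (\ref{eqOverlap}) can be rewritten as
\begin{equation}
\frac{d\av{h_0}}{dt}=\frac{\lambda D}{4\nu}\,[1-R(t)].
\end{equation}
The time-averaged velocity therefore tends to $\lambda D/(4\nu)$ in regime (a), and stays strictly smaller in magnitude in regime (b). The BL thus has distinct weak- and strong-coupling phases, and the bound (\ref{eqMain}) holds in both. This resembles the frozen phase of the Derrida-Spohn polymer \cite{DS}. There, however, the depth of the tree plays the role of time and separated paths never meet again, whereas here the tree is the substrate.

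Three extensions follow with little further work. First, Theorems 1--3 do not need the absence of loops. On the Cayley graph of any finitely generated nonamenable group, the norm $\rho$ of $P$ is below one \cite{Kesten}. Use the group translations as symmetries, and let $1$ be a uniformly chosen neighbor of the identity $0$. Translation by $x^{-1}$ sends the pair $(0,x)$ to $(x^{-1},0)$, which replaces every exchange of sites made above. The theorems then hold with $q$ the degree, $\kappa=1-\rho$ and $w_*^2=D/(2\nu q\kappa)$.

Second, the slope estimate bounds the global roughness $W^2=\av{N^{-1}\sum_x(h_x-\bar h)^2}$ on finite substrates, where $\bar h$ is the mean of the $N$ heights. This includes the steady state.

\medskip\noindent\textbf{Corollary 1.} \textit{On a finite connected graph whose Laplacian has smallest nonzero eigenvalue $\mu$, eq.~(\ref{eqLat}) gives $W^2\leqslant D/(2\nu\mu)$ for all $\lambda$ and $t$.}
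\medskip

\textit{Proof.} The argument following (\ref{eqSplit}) uses no lattice symmetry, so $d\av{\ln Z_x}/dt\leqslant0$ at every site. Summing It\^o's formula over $x$ gives $2\nu\sum\av{\cosh\delta_{xy}-1}\leqslant Ng^2/2$, where the sum is over edges and $\delta_{xy}=\lambda(h_y-h_x)/(2\nu)$. As $\cosh\delta-1\geqslant\delta^2/2$, one gets $\sum\av{(h_y-h_x)^2}\leqslant ND/(2\nu)$. The left side is at least $\mu NW^2$. The case $\lambda=0$ follows by diagonalizing the Laplacian. $\square$

On the complete graph $\mu=N$, so $W^2\leqslant D/(2\nu N)$ at every coupling. This proves, for eq.~(\ref{eqLat}), the flattening observed with other discretizations in \cite{Marcos26}. Random $q$-regular graphs are locally treelike and have no boundary. For any $\epsilon>0$ they satisfy $\mu\geqslant q\kappa-\epsilon$ with probability tending to one as $N\to\infty$ \cite{Friedman}. Their saturation roughness is thus asymptotically at most $w_*$.

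Third, the Lemma settles the conjecture of \cite{BM}. Let $\mathcal H$ be a countable connected graph, such as $\mathbb{Z}$. Give the edges of the Cartesian product BL$\,\times\,\mathcal H$ independent nonnegative weights distributed as $\omega$, with $\av{\omega}<\infty$. For two vertices $v,v'$ of $\mathcal H$, let $\mathcal T_x$ be the minimal weight of a path from $(x,v)$ to $(x,v')$.

\medskip\noindent\textbf{Corollary 2.} \textit{For all $v$ and $v'$,}
\begin{equation}
\big\langle|\mathcal T_0-\av{\mathcal T_0}|\big\rangle\leqslant\frac{2\av{\omega}}{\kappa},\qquad
\Var\,\mathcal T_0\leqslant\frac{2\av{\omega^2}}{\kappa}.
\end{equation}
\textit{In particular, the centered passage times are tight.}
\medskip

\textit{Proof.} Assign to each site and edge of the BL the weights of all edges that project onto it. Then $\mathcal T$ is equivariant. It is bounded by the weight of a fixed path, so it has as many finite moments as $\omega$. By the triangle inequality, $|\mathcal T_1-\mathcal T_0|$ is at most the sum of two weights, those of the edges joining $(0,v)$ to $(1,v)$ and $(0,v')$ to $(1,v')$. The variance bound follows from (\ref{eqPoin}).

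For the first bound, let $F(s)=\Prob(\mathcal T_0\geqslant s)$. Apply (\ref{eqPoin}) to the indicator of $\{\mathcal T_x\geqslant s\}$ and integrate over $s$. With $\mathcal T'_0$ an independent copy of $\mathcal T_0$, this gives
\begin{equation*}
\av{|\mathcal T_1-\mathcal T_0|}\geqslant2\kappa\int F(1-F)\,ds=\kappa\av{|\mathcal T_0-\mathcal T'_0|}.
\end{equation*}
The left side is at most $2\av{\omega}$, and Jensen's inequality in $\mathcal T'_0$ completes the proof. $\square$

In summary, I have proved that the RSOS and RDSR models, and the lattice KPZ equation (\ref{eqLat}) at any coupling, have height fluctuations bounded uniformly in time on the Bethe lattice. For BD the bound holds uniformly for arrival times and on time average for $w_0$, and a bound on $w_0$ at every time remains open. The smoothness seen in \cite{Oliveira} is a consequence of the spectral gap of the substrate. It persists in a strong-coupling phase whose response is localized, so the velocity or the response must be measured to decide whether a system on such a lattice has EW dynamics. These results do not cover the steady state of finite Cayley trees. Nor do they determine $d_u$, because $\kappa=0$ on $\mathbb{Z}^d$ for every finite $d$.

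\end{document}
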